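\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\unit}{\mathbf{e}}

\title{Team Contracts with Combinatorial Actions:\\ The Tight Approximation Ratio in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal offers a team shares of a project's reward, and each agent privately takes any subset of his costly actions. For submodular rewards, value and demand queries are known to yield a constant approximation to the optimal revenue, but the best constant has remained unknown. We determine it for large markets, in which no agent is significant on his own. It is $\rho=1/(1-2t_*)=3.3723\ldots$, where $2t_*e^{t_*}=1$. A deterministic polynomial-time algorithm achieves $\rho+\eps$, while $\rho-\eps$ requires exponentially many queries, even with a constant number of actions per agent. For arbitrary instances we give a $4.2$-approximation, so the best ratio there lies between $3.372$ and $4.2$. The previous bounds were about $1.03$ and an unoptimized constant.
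\end{abstract}

\section{Introduction}

Contract theory explains how a principal can buy effort that she cannot observe by paying for outcomes that she can. Its algorithmic branch \citep{BFNW12,DRT19} asks how much of the optimal revenue can be secured efficiently. Teams are a central case, since a single outcome must then provide incentives for many agents \citep{Hol82}.

We study the multi-agent combinatorial model of \citet{DEFK25}, in which every team member chooses a \emph{set} of actions. It contains the single-agent model of \citet{DEFK21} and the binary-action team model of \citet{DEFK23}. Its new difficulty is that an agent can shirk partially, which makes him more expensive to motivate.

\begin{example}\label{ex:intro}
An agent has an action of cost $0.2$ that makes the project succeed with probability $0.8$. A share of $1/4$ induces it. Now give him a shortcut of cost $0.05$ and success probability $0.4$, which adds nothing to the first action. Full effort then needs a share of $(0.2-0.05)/(0.8-0.4)=3/8$. If he can reach every probability $0.8y$, $y\in[0,1]$, at cost $0.2y^2$, the required share doubles to $1/2$.
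\end{example}

For submodular rewards, \citet{DEFK25} obtain a constant approximation with value and demand queries, and they rule out an approximation scheme. This leaves the value of the constant open. Their upper bound is not optimized, and their lower bound is about $1.03$ \citep[full version]{DEFK23}. That lower bound uses binary actions only, so it does not show whether partial shirking makes the problem any harder to approximate. We show that it does, and that in large markets the factor of two in Example~\ref{ex:intro} determines the answer.

\subsection{Model}

Each agent $i$ receives a share $\alpha_i$ of the reward and chooses a set $S_i$ of actions with additive costs. The project succeeds with probability $f(\bigcup_iS_i)$, where $f$ is monotone and submodular. The principal announces the shares and recommends a pure Nash equilibrium $S$. Her revenue is $(1-\sum_i\alpha_i)f(S)$.

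We call an instance a \emph{large market} if, in an optimal solution, every agent either receives a small share or produces a small fraction of the reward. This includes the case ``no agent is large'' of \citet{DEFK25} when its parameter is small.

\subsection{Our Results}

Let $t_*=0.35173\ldots$ be the solution of $2te^t=1$, and define
\[
\rho=\frac1{1-e^{-t_*}}=\frac1{1-2t_*}=3.3723\ldots
\]
Our first two results settle the approximability of large markets.

\medskip
\noindent\textbf{Theorem 1. (Theorem~\ref{thm:large})} {\it In large markets, a deterministic polynomial-time algorithm with value and demand queries achieves a $(\rho+\eps)$-approximation.}

\medskip
\noindent\textbf{Theorem 2. (Theorem~\ref{thm:lower})} {\it Any randomized $(\rho-\eps)$-approximation needs $2^{\Omega(n)}$ value and demand queries for $n$ agents. This holds in large markets with a constant number of actions per agent.}

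\medskip
With binary actions, the same oracles give a $3.287$-approximation \citep{FSS26}. Since $\rho>3.287$, Theorem 2 separates the two models. Our last result drops the large-market assumption.

\medskip
\noindent\textbf{Theorem 3. (Theorem~\ref{thm:general})} {\it For all submodular instances, a deterministic polynomial-time algorithm with value and demand queries achieves a $4.2$-approximation.}

\medskip
Theorem 3 is within a factor $1.25$ of the best possible ratio. We do not determine the exact ratio for instances with large agents. Our algorithms return a contract together with an equilibrium, which is the standard formulation \citep{DEFK25,EFMS26}. The constant of \citet{DEFK25} holds in every equilibrium of their contract, a property we do not claim for our ratios. Theorem 2 applies to both formulations.

\subsection{Our Techniques}

{\bf An Integral Identity for Contracts.}
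Our starting point is an idea that \citet{CCL25} use for fair contracts with binary actions. They find a team with large reward minus prices, and then delete agents in the order of their price-to-marginal ratios. The area under the retained reward equals the initial surplus, so some team along the way has high revenue. With several actions per agent, deletions destroy equilibria, but the identity has a substitute. Fix the proportions in which a total share $b$ is divided. The team then responds like one virtual agent, whose utility is the area under the reward as a function of $b$.

\medskip
\noindent{\bf Sweeping the Total Share.}
To obtain a tight ratio, we use the identity throughout the algorithm. We raise $b$ gradually and improve the proportions by local search at each level. The virtual cost $C$ of the current profile is the rectangle $bF$ minus the area accumulated so far, where $F$ is the current reward. High rewards at earlier levels therefore certify a low cost now. In turn, a low cost certifies a high reward: if the optimum has reward $v$ and total share $a$, then a local optimum in a large market essentially satisfies $b(v-F)\le2\sqrt{avC}$. These two facts form a differential inequality, whose solution reaches reward $(1-e^{-t})v$ at total share $2ate^t$. At $t=t_*$ we pay the same total share as the optimum and obtain a $1/\rho$ fraction of its reward.

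\medskip
\noindent{\bf The Lower Bound.}
We hide a good team among identical agents. Three features are needed. Every agent has the shortcuts of Example~\ref{ex:intro}, which double his price. A small bonus for an agent's first action makes demand queries prefer one action from many agents, so they never reveal the team. Finally, shortcuts must be worthless when the hidden team works together, although its small subsets look like all other sets. We achieve this by lowering the reward only near the hidden profile, in a way that preserves submodularity.

\subsection{Related Work}

\paragraph{Teams with combinatorial actions.}
The closest work is \citet{DEFK25}. From it we take the potential function, which was also observed for binary actions by \citet{DDPP24}, the square-root bound on the costs of an equilibrium, and an FPTAS for one agent. Treating a dominant agent separately also follows their outline. Approximation schemes are ruled out even for matroid rank rewards \citep{FGPS26}, and for weighted matroid rank rewards with two agents \citep{EFMS26}. The latter paper also gives a tight $O(\sqrt n)$-approximation for subadditive rewards. See \citet{Fel25} for a survey.

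\paragraph{Teams with binary actions.}
\citet{DEFK23} introduced square-root prices. For submodular rewards they obtained ratios $258$ with demand queries and $642.7$ with value queries, which \citet{FSS26} improved to $3.287$ and $6.128$. \citet{CCL25} obtain a $0.249$ fraction of the optimal fair revenue. Besides their integral identity, we follow them in enumerating small teams.

\paragraph{Virtual agents.}
The identity we use is an instance of the envelope theorem \citep{MS02}. For one agent it underlies the comparison of revenue with welfare in \citet{DRT19} and \citet{DEFK25}. \citet{CBCG24} relate teams to one agent with inflated costs by dividing payments equally, and \citet{Zuo26} uses the potential for homogeneous production functions. Our contribution here is to optimize the division while tracking the area.

\paragraph{Oracle lower bounds.}
Hiding a nearly linear direction inside $1-e^{-t}$ comes from \citet{MSV08} and \citet{Von13}. Our local modification is modeled on the rank function of elementary split matroids \citep{BKSYY23}. We verify all properties of the construction directly.

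\section{Model}

There are $n$ agents. Agent $i$ has a finite set $\A_i$ of actions, these sets are disjoint, and $\A=\bigcup_i\A_i$. Action $j$ costs $c_j\ge0$, and $c(S)=\sum_{j\in S}c_j$. For a \emph{profile} $S\subseteq\A$, write $S_i=S\cap\A_i$ and $S_{-i}=S\setminus\A_i$. The reward $f:2^\A\to[0,1]$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(X\mid Y)=f(X\cup Y)-f(Y)$.

\paragraph{Contracts.}
A contract is a vector $\alpha\in[0,1]^n$, and its \emph{total share} is $|\alpha|=\sum_i\alpha_i$. A profile $S$ is an \emph{equilibrium} of $\alpha$ if
\begin{equation}\label{eq:nash}
\alpha_if(S)-c(S_i)\ge\alpha_if(Y\cup S_{-i})-c(Y)\qquad\text{for all $i$ and }Y\subseteq\A_i.
\end{equation}
The revenue of such a pair is $(1-|\alpha|)f(S)$. Let $(\alpha^*,S^*)$ be an optimal pair and $\OPT$ its revenue. We assume $\OPT>0$, so $|\alpha^*|<1$. An $r$-approximation is a pair with revenue at least $\OPT/r$.

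\begin{definition}[Large Market]
An instance is a \emph{$\lambda$-large market} if it has an optimal pair in which every agent $i$ satisfies $\alpha_i^*\le\lambda$ or $f(S_i^*)\le\lambda f(S^*)$.
\end{definition}

\paragraph{Oracles.}
Costs are given explicitly. A value query returns $f(S)$. A demand query receives prices $\pi\in\mathbb R_{\ge0}^{\A}$ and returns a maximizer of $f(S)-\pi(S)$. We use the following result for Theorem~\ref{thm:general} only.

\begin{theorem}[\citealp{DEFK25}]\label{thm:fptas}
For one agent with a monotone reward and additive costs, and any $\xi>0$, a $(1+\xi)$-approximation can be computed deterministically in time polynomial in the input size and $1/\xi$, using value and demand queries.
\end{theorem}

\section{Properties of Equilibria}

A \emph{split} is a probability vector $\sigma$ over the agents, and $\unit_i$ is the split concentrated on $i$. Define
\[
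C_\sigma(S)=\sum_{i:\sigma_i>0}\frac{c(S_i)}{\sigma_i},\qquad
U(b,\sigma)=\max_S\{bf(S)-C_\sigma(S)\},
\]
where only profiles with $S_i=\emptyset$ whenever $\sigma_i=0$ are allowed. Thus $U(b,\sigma)\ge0$ is the utility of a single \emph{virtual agent} with additive costs $C_\sigma$ and share $b$. Call a maximizer a \emph{response} to $(b,\sigma)$. Let $M_\sigma$ be the optimal revenue in this single-agent instance.

\begin{lemma}\label{lem:virtual}
Every response to $(b,\sigma)$ is an equilibrium of the contract $b\sigma$. For $b>0$, one demand query finds a response.
\end{lemma}
\begin{proof}
If $\sigma_i>0$, a deviation changes agent $i$'s utility by $\sigma_i$ times the change in $bf-C_\sigma$. If $\sigma_i=0$, doing nothing is optimal for him. For the query, price $j\in\A_i$ at $c_j/(b\sigma_i)$ if $\sigma_i>0$, and at $2$ otherwise.
\end{proof}

\begin{lemma}[Integral Identity]\label{lem:integral}
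Let $V_\sigma(z)$ be the reward of a response to $(z,\sigma)$. For $0\le b'\le b<1$,
\[
U(b,\sigma)-U(b',\sigma)=\int_{b'}^bV_\sigma(z)\,dz\le M_\sigma\ln\frac{1-b'}{1-b}.
\]
\end{lemma}
\begin{proof}
The function $U(\cdot,\sigma)$ is a maximum of finitely many lines. Away from its breakpoints, its slope is $V_\sigma(z)$. Moreover, $(1-z)V_\sigma(z)\le M_\sigma$.
\end{proof}

We next bound the costs in the optimum. For a set $J$ of agents, let $S_J^*=\bigcup_{i\in J}S_i^*$, $v_J=f(S_J^*)$ and $a_J=\sum_{i\in J}\alpha_i^*$. Let $m_i=f(S_i^*\mid S_{-i}^*)$.

\begin{lemma}\label{lem:bench}
We have $c(S_i^*)\le\alpha_i^*m_i$ for every $i$. For every $J$,
\[
\sum_{i\in J}m_i\le v_J\qquad\text{and}\qquad\Big(\sum_{i\in J}\sqrt{c(S_i^*)}\Big)^2\le a_Jv_J.
\]
\end{lemma}
\begin{proof}
The first bound is \eqref{eq:nash} with $Y=\emptyset$. For the second, add the sets $S_i^*$, $i\in J$, one at a time; by submodularity each adds at least $m_i$. The third follows from Cauchy--Schwarz.
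\end{proof}

\section{Computation of Approximately Optimal Contracts}\label{sec:alg}

Missing proofs of this section are in Appendix~\ref{app:alg}.

\subsection{A Tight Approximation for Large Markets}

\begin{theorem}\label{thm:large}
For every $\eps\in(0,1]$ and $\lambda=10^{-9}\eps^2$, a deterministic algorithm returns a $(\rho+\eps)$-approximation in every $\lambda$-large market. It uses value and demand queries and runs in time polynomial in the input size and $1/\eps$.
\end{theorem}

Algorithm~\ref{alg:sweep} carries its split from each total share to the next. A local move shifts a fraction of the total share to one agent.

\begin{algorithm}[ht]
\caption{\textsc{Sweep}$(\gamma)$, where $1/\gamma$ is an integer}\label{alg:sweep}
\DontPrintSemicolon
$\delta\gets\gamma/(17n)$, \quad $\sigma\gets\unit_1$\;
\For{$b=\gamma,2\gamma,\ldots,1$}{
Among the splits $(1-\theta)\sigma+\theta\unit_i$ with $i\in[n]$ and $\theta\in\{\delta,2\delta,\ldots,1\}$, let $\sigma'$ maximize $U(b,\sigma')$\label{line:move}\;
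\lIf{$U(b,\sigma')>(1+\delta)U(b,\sigma)$}{$\sigma\gets\sigma'$ and go to Line~\ref{line:move}}
$\sigma^b\gets\sigma$, \quad $S^b\gets$ a response to $(b,\sigma)$\;
}
\Return the pair $(b\sigma^b,S^b)$ with the highest revenue\;
\end{algorithm}

Write $F_b=f(S^b)$, $C_b=C_{\sigma^b}(S^b)$ and $u_b=U(b,\sigma^b)=bF_b-C_b$. Let $M_{\rm sw}\ge0$ be the revenue returned.

We compare the rewards $F_b$ with a reference curve. Fix $a\in(0,1]$ and $s>0$. For $X\ge0$, let
\[
t(X)=\frac{X-s\ln(1+X/s)}{2a},\qquad b(X)=(X+s)e^{t(X)}.
\]
Both functions increase continuously to infinity, from $t(0)=0$ and $b(0)=s$. Define
\[
\bar F(b(X))=1-e^{-t(X)},\qquad\bar C(b(X))=\frac{X^2}{4a},
\]
and set $\bar F=\bar C=0$ on $[0,s]$. Since $t'(X)=X/(2a(X+s))$, we have $d\bar C=b\,d\bar F$. Hence, for $b\ge s$,
\begin{equation}\label{eq:ref}
\int_0^b\bar F(z)\,dz=b\bar F(b)-\bar C(b),\qquad b\,(1-\bar F(b))=2\sqrt{a\bar C(b)}+s.
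\end{equation}

\begin{proposition}\label{prop:sweep}
Let $T$ be a profile with $v=f(T)$ such that
\begin{equation}\label{eq:T}
\Big(\sum_i\sqrt{c(T_i)}\Big)^2\le av\qquad\text{and}\qquad c(T)\le(s-3\sqrt\gamma)\,v.
\end{equation}
Then $F_b\ge v\bar F(b)$ for every $b\in\{\gamma,2\gamma,\ldots,1\}$.
\end{proposition}
\begin{proof}
Suppose not, and let $b$ be the smallest value with $F_b<v\bar F(b)$. Then $b>s$ and $F_b<v$.

\emph{The area bounds the cost.} Local search at level $z+\gamma$ starts from $\sigma^z$ and only increases $U$. Thus $u_{z+\gamma}\ge(z+\gamma)F_z-C_z=u_z+\gamma F_z$. Summing over the levels below $b$, and using that $\bar F$ is nondecreasing and at most $1$, we obtain
\[
u_b\ge v\int_0^{b-\gamma}\bar F(z)\,dz\ge v\big(b\bar F(b)-\bar C(b)-\gamma\big).
\]
Therefore
\begin{equation}\label{eq:cost}
C_b=bF_b-u_b\le v(\bar C(b)+\gamma).
\end{equation}

\emph{The cost bounds the reward.} Put $x=\sqrt{C_b}$ and $x_i=\sqrt{c(T_i)}$. Both are at most $\sqrt v$, because $C_b\le bF_b$ and $a\le1$. Fix $i$, and let $\theta^*=x_i/(x+x_i)$, or $\theta^*=0$ if $x+x_i=0$. The open interval of length $2\delta$ starting at $(1-2\delta)\theta^*$ contains a multiple $\theta$ of $\delta$. It satisfies $\theta>(1-2\delta)\theta^*$ and $1-\theta>(1-2\delta)(1-\theta^*)$. For $\sigma'=(1-\theta)\sigma^b+\theta\unit_i$,
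\[
C_{\sigma'}(S^b\cup T_i)\le\frac{x^2}{1-\theta}+\frac{x_i^2}{\theta}\le\frac{(x+x_i)^2}{1-2\delta}\le(x+x_i)^2+16\delta v.
\]
When local search stops, $U(b,\sigma')\le(1+\delta)u_b\le bF_b-x^2+\delta v$. Combining the two bounds gives
\[
b\,f(T_i\mid S^b)\le2xx_i+x_i^2+17\delta v.
\]
By submodularity and monotonicity, $\sum_if(T_i\mid S^b)\ge v-F_b$. Sum over $i$ and apply \eqref{eq:T}, \eqref{eq:cost} and \eqref{eq:ref}:
\begin{align*}
b(v-F_b)&\le2\sqrt{avC_b}+c(T)+\gamma v\\
&\le v\Big(2\sqrt{a\bar C(b)}+2\sqrt\gamma+s-3\sqrt\gamma+\gamma\Big)\le vb\,(1-\bar F(b)).
\end{align*}
This contradicts the choice of $b$.
\end{proof}

For small $s$, the curve reaches $1-e^{-t}$ at a total share close to $2ate^t$.

\begin{corollary}\label{cor:sweep}
If $T$ satisfies \eqref{eq:T} with $a\in[0,1]$ and $0<s\le10^{-8}$, then
\[
(1+600\sqrt s)\,M_{\rm sw}\ge f(T)\,(1-e^{-t})(1-2ate^t)\qquad\text{for all }t\in(0,2].
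\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Run \textsc{Sweep} with $1/\gamma=\lceil9/\lambda^2\rceil$. Let $v=f(S^*)$ and $a=|\alpha^*|$. Every agent has $\alpha_i^*\le\lambda$ or $m_i\le f(S_i^*)\le\lambda v$. By Lemma~\ref{lem:bench}, $c(S^*)\le\sum_i\alpha_i^*m_i\le2\lambda v$, so $T=S^*$ satisfies \eqref{eq:T} with $s=3\lambda$. Corollary~\ref{cor:sweep} at $t=t_*$ gives
\[
(1+600\sqrt{3\lambda})\,M_{\rm sw}\ge v(1-a)/\rho=\OPT/\rho.
\]
The ratio is thus at most $\rho+\eps$. The output is an equilibrium by Lemma~\ref{lem:virtual}.

For the running time, subadditivity and $\sigma_i\le1$ give $U(b,\sigma)\le\sum_iU(b,\unit_i)$ for every split. The moves with $\theta=1$ include every $\unit_i$. After the first move at level $b$, the value of $U$ is therefore within a factor $n$ of its maximum over all splits. Each later move multiplies it by more than $1+\delta$. Hence a level has $O(1+\delta^{-1}\log n)$ moves, each using $O(n/\delta)$ queries.
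\end{proof}

\subsection{A Constant Approximation for All Instances}

\begin{theorem}\label{thm:general}
A deterministic polynomial-time algorithm with value and demand queries returns a $4.2$-approximation in every instance.
\end{theorem}

We make no attempt to optimize the running time. Fix the constants
\[
\xi=2\cdot10^{-4},\quad\omega=10^{-5},\quad\lambda=10^{-14},\quad\gamma=10^{-30},\quad Q=1/(\lambda\omega).
\]
The algorithm runs \textsc{Sweep}$(\gamma)$. It also enumerates the at most $n^Q$ splits whose entries are multiples of $1/Q$, and applies Theorem~\ref{thm:fptas} to each virtual agent. By Lemma~\ref{lem:virtual}, all resulting pairs are equilibria of the team. It returns the best one, with revenue $M$.

In the analysis, we measure rewards and costs in units of an arbitrary number larger than $(1+\xi)M$. Then $(1+\xi)M_{\rm sw}\le1$, and $M_\sigma\le1$ for every enumerated split. Since $4.199(1+\xi)<4.2$, it suffices to prove $\OPT\le4.199$.

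Let $H=\{i:\alpha_i^*>\lambda\}$ and $L=[n]\setminus H$. Define $\ell(z)=(1+\ln z)/z$, which decreases on $[1,\infty)$. The sweep controls $L$, and the integral identity controls subsets of $H$.

\begin{lemma}\label{lem:linear}
The following hold for every $J\subseteq H$.
\begin{enumerate}
\item[(a)] $v_L\le2.15+9a_L$.
\item[(b)] If $v_J\ge1$, then $1-a_J\le\ell(v_J)+2\omega$.
\item[(c)] If $v_J\le5$, then $v_J\le1.1+9a_J$.
\end{enumerate}
\end{lemma}

These bounds are too weak when one agent receives almost the whole reward. In that case we use all of his equilibrium constraints.

\begin{lemma}\label{lem:dominant}
Let $v=f(S^*)$, $\zeta=1-\alpha_1^*$, $y=f(S_{-1}^*)$ and $m=v-y$, and suppose $\alpha_1^*>0$. Then
\[
\tfrac34\zeta v\le y+\ln4,\qquad\text{and}\qquad\zeta\le\frac{1+\ln(m/2)}{m-1}\quad\text{if }m\ge9.
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_1^*$, $P=S_1^*$ and $U(b)=U(b,\unit_1)$. Submodularity gives $f(P)\ge m$.

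By monotonicity and \eqref{eq:nash}, $U(\alpha)\le\alpha v-c(P)$. Also $U(b)\ge bm-c(P)$. Hence $U(b)-U(\alpha)\ge(b-\alpha)v-y$. Lemma~\ref{lem:integral} with $1-b=\zeta/4$ gives the first bound.

Next let $Y$ be a response to $(\alpha/2,\unit_1)$. By submodularity, monotonicity and \eqref{eq:nash},
\[
f(P\mid Y)\ge f(P\mid Y\cup S^*_{-1})\ge v-f(Y\cup S^*_{-1})\ge\frac{c(P)-c(Y)}{\alpha}.
\]
Thus $\alpha f(P\cup Y)-c(P\cup Y)\ge\alpha f(Y)-2c(Y)=2U(\alpha/2)$. For $b\ge\alpha$, it follows that $U(b)\ge(b-\alpha)m+U(\alpha/2)$. If $\zeta<1/m$, the second bound is immediate. Otherwise take $1-b=1/m$. Lemma~\ref{lem:integral} gives
\[
\zeta m-1\le\ln\frac{(1+\zeta)m}2\le\ln(m/2)+\zeta,
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $v=f(S^*)\le v_H+v_L$ and $a=a_H+a_L$, so that $\OPT=(1-a)v$.

\textbf{Case 1: $v_H\le5$.} By Lemma~\ref{lem:linear}(a,c),
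\[
\OPT\le(3.25+9a)(1-a)\le12.25^2/36<4.17.
\]

\textbf{Case 2: $5<v_H\le14$.} By Lemma~\ref{lem:linear}(b), $9(1-a_H)\le9(\ell(5)+2\omega)<5$. Hence
\[
\OPT\le(v_H+2.15+9a_L)(1-a_H-a_L)\le(v_H+2.15)(1-a_H)\le(v_H+2.15)(\ell(v_H)+2\omega).
\]
The function $(z+2.15)\ell(z)$ has derivative $(z-2.15\ln z)/z^2>0$, and its value at $14$ is below $4.198$. So $\OPT<4.199$.

\textbf{Case 3: $v_H>14$.} We have $\ell(4)<0.597$, $\ell(6)<0.466$, $\ell(8)<0.385$ and $\ell(10)<0.331$. By Lemma~\ref{lem:linear}(b), for $J\subseteq H$,
\begin{equation}\label{eq:steps}
a_J\le0.4,\ 0.5,\ 0.6,\ 2/3\qquad\text{implies}\qquad v_J\le4,\ 6,\ 8,\ 10,\quad\text{respectively.}
\end{equation}
Suppose every share is at most $2/3$. Then $H$ splits into two parts of total share at most $2/3$ each: form one part by adding agents in decreasing order of share until it reaches $1/3$ or $H$ is exhausted. The two totals are bounded by $(0.6,0.5)$ or by $(2/3,0.4)$. In both cases \eqref{eq:steps} gives $v_H\le14$, a contradiction.

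So some agent, say agent $1$, has $\alpha_1^*>2/3$. Use the notation of Lemma~\ref{lem:dominant}, and let $a'=a-\alpha_1^*$. Then $a'<\zeta<1/3$ and $\OPT=(m+y)(\zeta-a')$.

\emph{Suppose $a'\le0.011$.} By Lemma~\ref{lem:bench}, $T=S^*_{-1}$ satisfies \eqref{eq:T} with both parameters equal to $1/90$. At $X=4/90$, the reference curve has $b=\sqrt5e^2/90<0.1836$ and $\bar F=1-\sqrt5e^{-2}>0.697$. Proposition~\ref{prop:sweep} at the next grid point gives $1\ge0.816\cdot0.697\,y$, so $y<1.76$. By Lemma~\ref{lem:dominant},
\[
\OPT\le\zeta v\le\tfrac43(1.76+\ln4)<4.196.
\]

\emph{Suppose $a'>0.011$.} By \eqref{eq:steps}, $v_{H\setminus\{1\}}\le4$. Lemma~\ref{lem:linear}(a,c) then gives $y\le3.25+9a'$. The product $(m+3.25+9a')(\zeta-a')$ decreases in $a'$, because $9\zeta<3$. Therefore
\[
\OPT\le(m+3.35)(\zeta-0.011).
\]
If $m\le9$, this is at most $12.35/3<4.12$. If $m\ge9$, it is at most $4.19$ by Lemma~\ref{lem:dominant} and the elementary inequality
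\begin{equation}\label{eq:numeric}
\frac{1+\ln(m/2)}{m-1}\le0.011+\frac{4.19}{m+3.35}\qquad(m\ge9),
\end{equation}
which is verified in Appendix~\ref{app:alg}.
\end{proof}

\section{Hardness of Approximation}\label{sec:lower}

Missing proofs of this section are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For all $\eps_0,\lambda>0$ there are constants $\kappa>0$ and $d$ such that the following holds for infinitely many $n$. For every randomized algorithm making at most $e^{\kappa n}$ value and demand queries, there is a $\lambda$-large market with $n$ agents and $2d$ actions per agent on which, with probability at least $1-e^{-\kappa n}$, every equilibrium of the returned contract has revenue at most $(1/\rho+\eps_0)\OPT$.
\end{theorem}

\subsection{The Construction}

Let $a_*=2t_*^2/(1-t_*)=0.3816\ldots$. The function $1-e^{-t}-2a_*t(e^t-1)$ is concave on $t\ge0$. Using $e^{-t_*}=2t_*$, one checks that its derivative vanishes at $t_*$. Hence
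\begin{equation}\label{eq:astar}
\max_{t\ge0}\,(1-e^{-t})(1-2a_*te^t)=(1-a_*)/\rho.
\end{equation}

\paragraph{Parameters.}
Fix $0<\eps\le10^{-3}$, and let $a=(1+6\sqrt\eps)a_*<1/2$ and $\tau=\ln(1/\eps)$. Choose an integer $d$ so large that $\beta=d^{-3/4}$ satisfies
\[
8\beta\le\eps,\qquad32\beta^2d\le\eps,\qquad\tau/\beta+2\le\eps d/4.
\]
Fix an integer $K\ge24d/(a\eps^2)$. Let $n=Kk$, where $k\ge6/\eps$ tends to infinity. Put
\[
\mu=(1+\beta)/k,\qquad r=1+\beta+\eps,\qquad c_0=a/k^2.
\]
Our rewards take values in $[0,r]$. Dividing rewards and costs by $r$ restores the normalization.

\paragraph{Agents.}
Every agent has $d$ \emph{rows} and $d$ \emph{columns} as actions. Each row costs $c_0/d$. Column $j\in[d]$ costs $c_0(2j/d+\eps)/d$; the columns are the shortcuts. In a profile $S$, let $x_i$ and $y_i$ be the fractions of his rows and columns that agent $i$ takes. Define
\[
\hat x_i=x_i+\beta\mathbf1[x_i>0],\quad\hat y_i=y_i+\beta\mathbf1[y_i>0],\quad
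\psi_i=\hat x_i+\hat y_i,\quad\phi_i=\psi_i-x_iy_i.
\]
Apart from the bonuses, $\phi_i$ is the covered fraction of a $d\times d$ grid. Both $\phi_i$ and $\psi_i$ are monotone submodular functions of $S$, and $\psi_i-\phi_i$ is monotone. Moreover, $\hat x_i\le\phi_i\le1+2\beta$ and $\psi_i\le\min\{2\phi_i,3\}$. For a set $B$ of agents, let $\Phi_B=\frac1k\sum_{i\in B}\phi_i$ and $\Psi_B=\frac1k\sum_{i\in B}\psi_i$. We omit the subscript when $B=[n]$.

\paragraph{Rewards.}
The \emph{null reward} is
\[
f_0=\min\{\,2\Psi,\ 4\eps+1-e^{-\Phi},\ r\,\}.
\]
Let $w(z)=e^{-z}$ on $[0,\eps]$ and $w(z)=e^{-\eps}(1+\eps-z)$ on $[\eps,1+\eps]$. For a set $G$ of $k$ agents with complement $\bar G$, define
\begin{align*}
h&=\Psi_G+\min\{\Psi_G,\eps\}+2\Psi_{\bar G},\\
g&=4\eps+1-w(\Phi_G)\,e^{-\Phi_{\bar G}},\\
h_i&=r-\mu+\frac1k\Big(\hat x_i+\sum_{l\in G\setminus\{i\}}\hat y_l\Big)+2\Psi_{\bar G}\qquad(i\in G).
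\end{align*}
The \emph{planted reward} is
\[
f_G=\min\Big\{h,\ g,\ r,\ \min_{i\in G}h_i\Big\}.
\]
The function $g$ makes the team $G$ nearly additive. The function $h_i$ ignores agent $i$'s own columns, and thereby removes his shortcuts when the rest of $G$ takes its rows.

\begin{lemma}\label{lem:submodular}
The function $f_G$ is monotone and submodular, and $f_G(\emptyset)=0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

We first compare the revenues under the two rewards, and then show that queries cannot tell them apart.

\begin{lemma}\label{lem:planted}
Under $f_G$, we have $\OPT\ge1-a$, and the instance is a $(12/k)$-large market.
\end{lemma}
\begin{proof}
Pay $a/k$ to each agent of $G$ and nothing to the others. Let $P$ consist of all rows of the agents in $G$. Then $h(P)=h_i(P)=r$ and $g(P)\ge1+3\eps\ge r$, so $f_G(P)=r$. Suppose $i\in G$ deviates and keeps a fraction $x$ of his rows. The reward becomes at most $h_i\le r-(1-x)/k$. He loses at least $c_0(1-x)$ in payment and saves at most that much. Thus $P$ is an equilibrium with revenue $(1-a)r$.

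Finally, $f_G(\A_i)\le h(\A_i)\le6/k$ for every agent, while $f_G(S^*)\ge\OPT\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:null}
Under $f_0$ and for large $k$, every equilibrium of every contract has revenue at most $(1-a_*)/\rho+4\eps$.
\end{lemma}
\begin{proof}
Let $S$ be an equilibrium of $\alpha$ with $|\alpha|\le1$, and put $t=\Phi(S)$. Then $f_0(S)\le4\eps+1-e^{-t}$. If $t\le5\eps$, this is at most $9\eps$ and we are done. Assume $t>5\eps$.

Suppose agent $i$ deviates to $S_i'$ and lowers $\phi_i$ to $\phi_i'\le\phi_i$. Before and after the deviation, $\Phi\ge t-2/k\ge4\eps$. Hence $2\Psi\ge4\eps+\Phi\ge4\eps+1-e^{-\Phi}$, and the first term of $f_0$ can be ignored. The reward therefore falls by at most $e^{2/k-t}(\phi_i-\phi_i')/k$. With $\nu=\alpha_ike^{2/k-t}/a$, the equilibrium condition gives
\begin{equation}\label{eq:nu}
\nu\,(\phi_i-\phi_i')\ge\big(c(S_i)-c(S_i')\big)/c_0.
\end{equation}
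We claim that $(1+5\sqrt\eps)\nu\ge2\phi_i$. This is trivial if $S_i=\emptyset$. Otherwise there are three cases; we drop the index from $x_i$ and $y_i$.

\emph{At most one row and at most one column.} Here $\phi_i\le4\beta$. Dropping everything saves at least $c_0\eps/d$. So $\nu\ge\eps/(4\beta d)\ge8\beta\ge2\phi_i$.

\emph{At most one row and at least two columns.} Dropping the most expensive column lowers $\phi_i$ by at most $1/d$ and saves at least $c_0(2y+\eps)/d$. So $\nu\ge2y+\eps\ge2(y+3\beta)\ge2\phi_i$.

\emph{At least two rows.} Dropping one row shows that $\nu\ge1$. Let $z=x+(1-x)y$, so that $z+\beta\le\phi_i\le z+2\beta$. By convexity of the square, $c(S_i)/c_0\ge x+y^2\ge z^2$. Suppose $\nu<2z$. Let the agent switch to his $\lfloor d\nu/2\rfloor$ cheapest columns, a fraction $y'\le\nu/2$ of them. Then $y'\le\phi_i'\le\phi_i$ and $c(S_i')/c_0\le y'^2+2\eps$. By \eqref{eq:nu}, $\nu(z-y'+2\beta)\ge z^2-y'^2-2\eps$, that is,
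\[
(z-\nu/2)^2\le(y'-\nu/2)^2+2\beta\nu+2\eps\le d^{-2}+4\beta+2\eps\le4\eps.
\]
So $2z\le\nu+4\sqrt\eps$, which also holds if $\nu\ge2z$. Hence $2\phi_i\le\nu+5\sqrt\eps\le(1+5\sqrt\eps)\nu$.

Summing the claim over all agents gives, for large $k$,
\[
|\alpha|\ge\frac{2ate^{t-2/k}}{1+5\sqrt\eps}\ge2a_*te^t.
\]
The lemma now follows from \eqref{eq:astar}.
\end{proof}

\begin{lemma}\label{lem:agree}
If $\Psi_G(S)\le\eps$, then $f_G(S)=f_0(S)$. If $\Phi_{\bar G}(S)\ge\tau$, then $f_G(S)=f_0(S)=r$.
\end{lemma}
\begin{proof}
In the first case, $h=2\Psi$ and $g=4\eps+1-e^{-\Phi}$. Also $h_i\ge2\eps+2\Psi_{\bar G}\ge h$ for all $i\in G$. In the second case, $2\Psi$, $h$ and all $h_i$ are at least $2\tau>r$. Both $g$ and $4\eps+1-e^{-\Phi}$ are at least $1+3\eps>r$.
\end{proof}

From now on $G$ is a uniformly random set of $k$ agents. We use the inequality of \citet{Hoe63} for sampling without replacement: the average of $k$ samples from a population of numbers in $[0,R]$ exceeds its mean by $\eta$ with probability at most $e^{-2k\eta^2/R^2}$. In particular, with $p=e^{-\eps^2k/72}$,
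\begin{equation}\label{eq:hit}
\Pr\big[|G\cap B|>\eps k/6\big]\le p\qquad\text{for every fixed $B$ with }|B|\le\eps n/12.
\end{equation}

\begin{lemma}\label{lem:hide}
For every fixed value or demand query, a fixed correct answer under $f_0$ is also correct under $f_G$ with probability at least $1-2p$.
\end{lemma}
\begin{proof}
Consider a value query $S$. If $\Psi(S)\le K\eps/2$, then $\Psi_G(S)$ has mean at most $\eps/2$. It exceeds $\eps$ with probability at most $e^{-\eps^2k/18}\le p$. Otherwise $\Phi_{\bar G}(S)\ge K\eps/4-2\ge\tau$ for every $G$. In both cases Lemma~\ref{lem:agree} applies.

Now consider prices $\pi$ and a demand set $D$ of $f_0$. Let $N=\lceil\tau k/\beta\rceil+k$, so that $N\le\eps kd/4\le\eps n/12$. Order the agents by the price of their cheapest action. Let $B$ be the first $N$ agents, let $W$ contain one cheapest action of each, and let $\bar\pi$ be the highest price in $W$. Because of the bonuses, $\Phi(W)\ge\tau$, and so $f_0(W)=r$.

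With probability at least $1-2p$, we have both $|G\cap B|\le\eps k/6$ and $f_G(D)=f_0(D)$. Assume this, and consider any $S$ with $\Psi_G(S)>\eps$. Then $\Psi_{G\setminus B}(S)>\eps/2$. Bonuses account for at most $2\beta\le\eps/4$ of this amount. Hence $S$ contains at least $\eps kd/4\ge N$ actions of agents outside $B$, each priced at $\bar\pi$ or more. It follows that
\[
f_G(S)-\pi(S)\le r-\pi(W)\le f_0(D)-\pi(D).
\]
Every other $S$ has $f_G(S)=f_0(S)$. Thus $D$ is a demand set of $f_G$.
\end{proof}

The same argument covers oracles that break ties toward higher reward. If a set with $\Psi_G>\eps$ ties with $D$, then so does $W$, and $D$ already has the maximum reward $r$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a demand rule for $f_0$, and let the oracle of $f_G$ return the same set whenever that answer is correct. Fix the algorithm's random bits and run it on $f_0$. It makes at most $e^{\kappa n}$ queries and returns a contract $\alpha$. By Lemma~\ref{lem:hide}, its run on $f_G$ is identical except with probability $2pe^{\kappa n}$. We may assume $|\alpha|\le1$, since otherwise the revenue is nonpositive.

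Every action costs at least $c_0\eps/d$. By submodularity, its marginal reward under $f_G$ is at most $2(1/d+\beta)/k\le2/k$. In an equilibrium, only agents in
\[
B=\{i:\alpha_i\ge a\eps/(2dk)\}
\]
can therefore take actions. We have $|B|\le2dk/(a\eps)\le\eps n/12$. By \eqref{eq:hit}, $|G\cap B|\le\eps k/6$ except with probability $p$. In that event, every equilibrium of $\alpha$ under $f_G$ and every unilateral deviation from it has $\Psi_G\le\eps/2+3/k\le\eps$. By Lemma~\ref{lem:agree}, it is an equilibrium under $f_0$ with the same revenue. Lemmas~\ref{lem:planted} and~\ref{lem:null} bound this revenue by
\[
\frac{(1-a_*)/\rho+4\eps}{1-(1+6\sqrt\eps)a_*}\cdot\OPT,
\]
which is at most $(1/\rho+\eps_0)\OPT$ for small $\eps$.

Take $\kappa=\eps^2/(200K)$ and $k$ large, with $12/k\le\lambda$. The total failure probability is at most $3pe^{\kappa n}\le e^{-\kappa n}$. Averaging over the random bits yields a fixed $G$ for which this bound holds.
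\end{proof}

\section{Conclusions}

For submodular teams with combinatorial actions, the best ratio attainable with polynomially many value and demand queries is $\rho=3.3723\ldots$ in large markets, and lies between $\rho$ and $4.2$ in general. Two questions remain. The first is whether large agents raise the ratio above $\rho$. Our analysis loses mainly by bounding their contribution separately from that of the small agents. The second is the best ratio when the guarantee must hold in every equilibrium of the returned contract. Theorem~\ref{thm:lower} shows that it is at least $\rho$.

\section*{Disclosure of AI Use}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed or machine-checked.

\appendix

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

\subsection{Proof of Corollary~\ref{cor:sweep}}

Let $v=f(T)$, and assume $v>0$, so that $3\sqrt\gamma\le s$. By continuity we may assume $a>0$. Choose $X$ with $t(X)=t$. Since $\ln(1+z)\le\sqrt z$, we have $2at\ge X-\sqrt{sX}$, and hence $\sqrt X\le\sqrt{2at}+\sqrt s$. Therefore
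\[
b(X)+\gamma\le\big(2at+2\sqrt{2ats}+2s\big)e^t+\gamma\le2ate^t+50\sqrt s.
\]
If the right side is at most $1$, apply Proposition~\ref{prop:sweep} at the first grid point that is at least $b(X)$. This gives
\[
M_{\rm sw}\ge v\big[(1-e^{-t})(1-2ate^t)-50\sqrt s\big].
\]
Otherwise the bracket is negative and the bound is trivial. At $t=1/5$, the bracket is at least $0.092-0.005>1/12$, because $a\le1$. So $v\le12M_{\rm sw}$, and the error term $50\sqrt s\,v$ is at most $600\sqrt s\,M_{\rm sw}$. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}

\textbf{(a)} Let $z=v_L$, and assume $z>2.15$. By Lemma~\ref{lem:bench}, $T=S_L^*$ satisfies \eqref{eq:T} with $a=a_L$ and $s=\lambda+3\sqrt\gamma$. Moreover, $600\sqrt s\le\xi$. Take $t=\ln\frac{z+1}{z-1}<2$. Then
\[
1-e^{-t}=\frac2{z+1},\qquad2te^t\le2e^t\sinh t=\frac{4z}{(z-1)^2}.
\]
Corollary~\ref{cor:sweep} gives
\[
1\ge\frac{2z}{z+1}\Big(1-\frac{4za_L}{(z-1)^2}\Big),\qquad\text{that is,}\qquad8a_L\ge\frac{(z-1)^3}{z^2}.
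\]
The last function has second derivative $6(z-1)/z^4\ge0$. It lies above its tangent at $z=5$, which is $0.896z-1.92$. Hence $z\le2.15+9a_L$.

\textbf{(b)} Since $|J|\le1/\lambda=\omega Q$, rounding up gives an enumerated split with $\sigma_i\ge(1-\omega)\alpha_i^*/a_J$ for all $i\in J$. By Lemma~\ref{lem:bench},
\[
C_\sigma(S_J^*)\le\frac{a_J}{1-\omega}\sum_{i\in J}m_i\le(a_J+2\omega)v_J.
\]
Apply Lemma~\ref{lem:integral} with $b'=0$ and $1-b=1/v_J$. As $U(0,\sigma)=0$, we get
\[
v_J-1-(a_J+2\omega)v_J\le U(b,\sigma)\le\ln v_J.
\]
Dividing by $v_J$ proves the claim.

\textbf{(c)} Assume $v_J\ge1$, and let $\chi(z)=z+9\ell(z)$. Then $\chi'(z)=1-9z^{-2}\ln z$, and $z^{-2}\ln z$ is unimodal. So $\chi$ has at most one interior local maximum on $[1,5]$. It lies in $(1.16,1.17)$, where $\chi'$ changes sign, and its value is at most $1.17+9\ell(1.16)<10.09$. Also $\chi(1)=10$ and $\chi(5)<9.7$. By (b),
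\[
v_J\le10.09-9\ell(v_J)\le1.09+9a_J+18\omega\le1.1+9a_J.\qed
\]

\subsection{Proof of Inequality~\eqref{eq:numeric}}

After multiplying by $m-1$, it suffices to show $A(m)+B(m)\le3.179$, where
\[
A(m)=\ln(m/2)-0.011m,\qquad B(m)=\frac{18.23}{m+3.35}.
\]
The function $B$ decreases, and $A$ increases up to its global maximum at $m=1/0.011$. Evaluating each at its worst point in every interval gives the following upper bounds.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$m$ & $[9,11]$ & $[11,15]$ & $[15,22]$ & $[22,33]$ & $[33,50]$ & $[50,\infty)$\\
\midrule
$A$ & $1.584$ & $1.850$ & $2.156$ & $2.441$ & $2.669$ & $2.817$\\
$B$ & $1.477$ & $1.271$ & $0.994$ & $0.720$ & $0.502$ & $0.342$\\
\bottomrule
\end{tabular}
\end{center}
Every column sums to at most $3.171$. \qed

\section{Missing Proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:submodular}}

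The functions $h$ and $h_i$ are monotone and submodular, and their formulas show that $h-h_i$ is monotone.

The function $w$ is nonnegative, convex and continuously differentiable, with $e^{-\eps}\le-w'\le1$. Thus both partial derivatives of $1-w(z)e^{-z'}$ lie in $[0,1]$ and are nonincreasing in both arguments. An action increases only one of $\Phi_G$ and $\Phi_{\bar G}$, by an amount that is nonincreasing in the profile. So $g$ is monotone and submodular. Its marginals are at most those of $\Phi$, which are at most those of $\Psi$, which are at most those of $h$. Hence $h-g$ is monotone.

As a minimum of nonnegative monotone functions with $h(\emptyset)=0$, the function $f=f_G$ is monotone and $f(\emptyset)=0$. Fix profiles $X$ and $Y$, and let $Z=X\cap Y$. We prove
\[
f(X)+f(Y)\ge f(X\cup Y)+f(Z)
\]
according to which terms attain the minimum at $X$ and $Y$. If $f(X)=r$ or $f(Y)=r$, this follows from monotonicity, so assume both values are below $r$. If the same term attains both minima, it follows from the submodularity of that term. Up to exchanging $X$ and $Y$, three cases remain.

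\textbf{Case 1: $f(X)=h(X)$ and $f(Y)=q(Y)$, where $q$ is $g$ or some $h_i$.} This is the argument of \citet{Lov83}. Since $h-q$ is monotone and $q$ is submodular,
\[
h(X)-h(Z)\ge q(X)-q(Z)\ge q(X\cup Y)-q(Y).
\]
So $f(X)+f(Y)\ge h(Z)+q(X\cup Y)\ge f(Z)+f(X\cup Y)$.

\textbf{Case 2: $f(X)=h_i(X)$ and $f(Y)=h_j(Y)$, where $i\ne j$.} Evaluate all quantities at $Z$, and put
\[
E=\frac1k\Big(\hat x_i+\hat x_j+\sum_{l\in G}\hat y_l\Big)+2\Psi_{\bar G}.
\]
Every $\hat y_l$ with $l\in G$ occurs in $h_i$ or in $h_j$. Hence $f(X)+f(Y)\ge h_i(Z)+h_j(Z)\ge2r-2\mu+E$. On the other hand, $h(Z)\le\eps+(k-2)\mu+E=r-2\mu+E$. Thus $f(X)+f(Y)\ge r+h(Z)\ge f(X\cup Y)+f(Z)$.

\textbf{Case 3: $f(X)=g(X)$ and $f(Y)=h_i(Y)$.} Again evaluate at $Z$. From $h_i(Z)\le h_i(Y)<r$ we get
\[
\frac1k\sum_{l\in G\setminus\{i\}}\hat y_l+2\Psi_{\bar G}<\mu.
\]
Together with $\hat y_i/k\le\mu$ and $\hat x_l\le\phi_l$, this gives $h(Z)\le\Phi_G+\eps+2\mu$. Since $-w'\ge1-\eps$ and $\Phi_G\le2$,
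\[
g(Z)\ge4\eps+1-w(\Phi_G)\ge4\eps+(1-\eps)\Phi_G\ge\Phi_G+2\eps.
\]
As $3\mu\le\eps$, we conclude that $h(Z)\le g(Z)-\mu$. Therefore
\[
f(X\cup Y)+f(Z)\le(r-\mu)+g(Z)\le h_i(Y)+g(X).\qed
\]

\end{document}
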